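\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{conv}[lemma]{Convention}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\pr}{{\bf P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\G}{\Gamma}

\begin{document}

\title[Elliptically connected manifolds]{Elliptically connected quasi-K\"ahler manifolds have almost abelian fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent ABSTRACT. Let $X$ be a smooth quasi-projective variety or, more generally, a Zariski open subset of a compact K\"ahler manifold. Assume that any two points of $X$ are joined by a chain of algebraic images of $\pr^1$, $\C$, $\C^*$ and complex tori. We prove that $\pi_1(X)$ has an abelian subgroup of finite index. This is the algebraic case of a conjecture of Zaidenberg, which was known for compact $X$ and for quasi-projective surfaces. If the links of the chains are arbitrary subvarieties with abelian fundamental groups, then $\pi_1(X)$ is almost nilpotent of class at most two. In contrast with the compact case, it need not be almost abelian.

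\section{Introduction}

A group is said to have a property {\it almost} if a subgroup of finite index has it. A smooth algebraic curve has an abelian fundamental group exactly when it is $\pr^1$, $\C$, $\C^*$ or an elliptic curve. A complex manifold is {\it elliptically connected} if any two of its points are joined by a finite chain of images of such curves and of complex tori.

A compact K\"ahler manifold connected by chains of rational curves is simply connected [Ca1], [KMM]. In 1994 Zaidenberg proposed the following analogue [OP, Zaidenberg's \S 3.1].

\medskip

\noindent{\it The fundamental group of an elliptically connected complete K\"ahler manifold is almost abelian or, at least, almost nilpotent.}

\medskip

It is reported there that Haddak, Oguiso and Zaidenberg checked the stronger statement for quasi-projective surfaces by classification, and that in higher dimensions even almost solvability was unknown. It is also suggested there to admit as links the images of arbitrary compactifiable manifolds with abelian fundamental groups.

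Compact surfaces are treated in [OZ]. Campana [Ca3] proved almost abelianity for compact K\"ahler manifolds of any dimension connected by compact links, including the enlarged class of links. For quasi-projective manifolds, Cadorel, Deng and Yamanoi [CDY] proved that all {\it linear} quotients of the fundamental group are almost nilpotent, even when the links are transcendental entire curves. Their theorem says nothing about the kernels of linear representations. To our knowledge the group itself has not been determined for noncompact varieties of dimension at least three.

We determine it for every {\it quasi-K\"ahler} manifold, that is, for the complement $X$ of a proper analytic subset in a compact connected K\"ahler manifold $\bar X$. A {\it subvariety} of $X$ is a nonempty intersection $W$ of $X$ with an irreducible analytic subset of $\bar X$. We write $\G(W)$ for the image of $\pi_1(W_{\rm reg})$ in $\pi_1(X)$, which is defined up to conjugation. Finite groups count as almost cyclic.

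\medskip

{\bf Main Theorem.} {\it Let $X$ be a quasi-K\"ahler manifold, let $\cW$ be a set of subvarieties of $X$, and let $x_0\in X$. Assume that the set of points joined to $x_0$ by finite chains of members of $\cW$ is not contained in a countable union of proper subvarieties.

(1) If for each $W\in\cW$ either $\G(W)$ is almost cyclic, or $W$ is compact and $\G(W)$ is almost abelian, then $\pi_1(X)$ is almost abelian.

(2) If each $\G(W)$ is almost abelian, then $\pi_1(X)$ is almost nilpotent of class at most $2$.

(3) If each $\G(W)$ is almost nilpotent, then so is $\pi_1(X)$.

(4) If each $\G(W)$ is almost solvable, then so is $\pi_1(X)$.}

\medskip

Statement (1) applies to algebraic images of $\pr^1$, $\C$, $\C^*$ and to images of complex tori (Remark \ref{links}). It therefore proves the stronger form of the conjecture for quasi-projective manifolds of all dimensions connected by algebraic links. Its conclusion is optimal, since every finitely generated almost abelian group occurs (Example \ref{converse}). Statement (2) answers the question about the enlarged class of links. There the weaker form of the conjecture holds and the stronger one fails (Example \ref{poincare}). The bound on the class is a real restriction, because affine surfaces can have nilpotent fundamental groups of class $3$ [PR].

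The printed conjecture can also be read as allowing transcendental curves, and complete K\"ahler manifolds with no compactification. With transcendental curves the almost abelian form is false; see [CDY] and Example \ref{poincare}. The almost nilpotent form in that wider reading is not settled here.

The proof has three steps. The first one arranges all possible links in countably many topologically locally trivial families.

\medskip

{\bf Lemma I.} {\it There are countably many diagrams
$$B\stackrel{p}{\longleftarrow}\cZ\stackrel{F}{\longrightarrow}X$$
of quasi-K\"ahler manifolds and morphisms, where $p$ is a locally trivial fibration with connected fibers, such that every subvariety of $X$ is the image of a fiber of one of them under a proper bimeromorphic map induced by $F$.}

\medskip

Fix one of the statements (1)--(4). Call a link {\it admissible} if it satisfies the hypothesis of this statement, and let $\cG$ be the class of groups in its conclusion (see Convention \ref{conv}). The second step shows that attaching a family of links does not lead out of $\cG$.

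\medskip

{\bf Lemma II.} {\it Let $p:\cZ\to B$ and $F:\cZ\to X$ be morphisms of quasi-K\"ahler manifolds. Suppose that $p$ is a locally trivial fibration with connected fiber $Z$ and with a continuous section $s$. If $F|_Z$ is admissible and $(F\circ s)_*\pi_1(B)\in\cG$, then $F_*\pi_1(\cZ)\in\cG$.}

\medskip

The reason is as follows. The group of the total space is generated by the group $N$ of the fiber, which is normal, and the group $H$ of the section. Hodge theory shows that a solvable group can act on a quotient of the first homology of a compact fiber only through a finite group. A noncompact fiber contributes one more layer of homology, spanned by loops around the boundary. Hence a subgroup of finite index in $H$ acts on the rational abelianization of $N$ unipotently, in at most two steps. In case (1) only one step is present. In case (2) the two steps put $N$ into the second center, so the nilpotency class does not grow with the length of the chain.

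The third step iterates Lemma II.

\medskip

{\bf Lemma III.} {\it The set of points joined to $x_0$ by finite chains of admissible subvarieties is contained in a countable union of subvarieties $W$ with $\G(W)\in\cG$.}

\medskip

Under the assumption of the Main Theorem one of these subvarieties is $X$, and the theorem follows.

The device of adding one link at a time, with the point of attachment serving as a section, goes back to Campana [Ca1], [Ca2], [Ca3] and Koll\'ar [Ko]. In our setting a general chain may pass through very special points, and chains may escape to infinity in families. We deal with this by stratifying the locus of attachment, so that no limits of chains are needed. The finiteness of solvable monodromy is a standard consequence of Deligne's semisimplicity theorem [De1], [De2]. For related restrictions on solvable fundamental groups see [AN].

\section{Families of Subvarieties}

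\subsection{Notation and Terminology}

Every quasi-K\"ahler manifold is connected and comes with a compactification, fixed up to bimeromorphic modifications over the boundary. A {\it morphism} is a holomorphic map which extends meromorphically to the compactifications. The closure of its image is a subvariety. For quasi-projective manifolds, morphisms and subvarieties have their usual algebraic meaning.

By resol of singularities, a nonempty smooth Zariski open subset of a subvariety is again quasi-K\"ahler. So is a connected finite unramified covering of a quasi-K\"ahler manifold, by the Grauert--Remmert extension theorem and resolution.

For a morphism $u:P\to X$ we put $\G(u)=u_*\pi_1(P)$. All properties of these subgroups that we consider are invariant under conjugation, so base points are omitted.

\begin{defin}
A morphism $p:P\to B$ is {\it regular} if it has the following form. There are a K\"ahler manifold $P'$, a proper holomorphic submersion $p':P'\to B$, and a simple normal crossing divisor $D\subset P'$ whose strata are submersive over $B$, such that $P=P'\setminus D$ and $p=p'|_P$.
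\end{defin}

By Ehresmann's theorem, a regular morphism is a locally trivial fibration.

\begin{conv}\label{conv}
One of the cases (1)--(4) of the Main Theorem is fixed until the end of Section 4. The class $\cG$ consists, respectively, of the groups that are

\smallskip

(1) almost abelian;

(2) almost nilpotent of class at most $2$;

(3) almost nilpotent;

(4) almost solvable.

\smallskip

\noindent It is closed under taking subgroups and overgroups of finite index. A morphism $u:Z\to X$ is {\it admissible} if, respectively,

\smallskip

(1) $\G(u)$ is almost cyclic, or $Z$ is compact and $\G(u)$ is almost abelian;

(2) $\G(u)$ is almost abelian;

(3) $\G(u)$ is almost nilpotent;

(4) $\G(u)$ is almost solvable.

\smallskip

\noindent A subvariety $W$ is admissible if the same holds for $W$ and $\G(W)$. Finally, a morphism $u$ to $X$ is {\it good} if $\G(u)\in\cG$.
\end{conv}

\subsection{General Facts about Morphisms}

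The following facts are well known.

\begin{lemma}\label{basic}
Let $u:P\to Q$ be a dominant morphism of quasi-K\"ahler manifolds.

(i) If $P^0\subset P$ is Zariski open and nonempty, then $\pi_1(P^0)\to\pi_1(P)$ is surjective.

(ii) The morphism $u$ is regular over a nonempty Zariski open subset $Q^0$ of $Q$.

(iii) The subgroup $u_*\pi_1(P)$ has finite index in $\pi_1(Q)$.
\end{lemma}

\begin{proof}
Statement (i) holds because $P\setminus P^0$ has real codimension at least $2$.

For (ii), choose a compactification of $P$ with a simple normal crossing boundary on which $u$ is holomorphic. Remove from $Q$ the critical values of the extended map and of its restrictions to the boundary strata. This removes in particular the images of the non-dominant strata. By the theorems of Remmert and Sard, the removed set is a proper Zariski closed subset.

The fibration over $Q^0$ has a fiber with finitely many components. Hence the image of $\pi_1(u^{-1}(Q^0))$ has finite index in $\pi_1(Q^0)$. Together with (i) this gives (iii).
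\end{proof}

\begin{cor}\label{image}
Let $W$ be the closure of the image of a morphism $u:P\to X$. Then $\G(u)$ is conjugate to a subgroup of finite index in $\G(W)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{basic} (i) to $u^{-1}(W_{\rm reg})\subset P$, and (iii) to the morphism $u^{-1}(W_{\rm reg})\to W_{\rm reg}$.
\end{proof}

\begin{rem}\label{links}
Thus $\G(W)$ is almost cyclic if $W$ is the closure of the image of $\pr^1$, $\C$ or $\C^*$ under a morphism. If $W$ is the image of a complex torus, then $W$ is compact and $\G(W)$ is almost abelian. These are the links covered by (1). Similarly, (2) covers the images of all quasi-K\"ahler manifolds with abelian fundamental groups.
\end{rem}

\subsection{The Proof of Lemma I}

We use the following results of Lieberman and Fujiki [Li], [Fu1], [Fu2]. The space of compact cycles of a compact K\"ahler manifold $\bar X$ has countably many irreducible components. Each of them is compact and belongs to Fujiki's class $\mathcal C$. This class is closed under products and passage to analytic subsets, and each irreducible member is bimeromorphic to a compact K\"ahler manifold [Va]. For projective $\bar X$ one may use Chow varieties instead.

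Call a cycle {\it proper for $X$} if it is reduced, irreducible, and meets $X$. Such cycles correspond to the subvarieties of $X$. Let $T$ be an irreducible compact analytic subset of the cycle space. It suffices to show that finitely many diagrams account for all cycles of $T$ that are proper for $X$. We argue by induction on $\dim T$.

These cycles form a constructible subset of $T$. If it is not dense, we apply the induction hypothesis to the components of its closure. Suppose that it is dense. Let $Z_T\subset T\times\bar X$ be the component of the graph of the family that dominates $T$. Choose compact K\"ahler manifolds and bimeromorphic holomorphic maps
$$\bar B\to T,\qquad \bar\cZ\to Z_T$$
such that the induced map $\bar\cZ\to\bar B$ is holomorphic. Over a general point of $\bar B$, the fiber of $\bar\cZ$ is a connected manifold which maps bimeromorphically onto the corresponding cycle.

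Apply Lemma \ref{basic} (ii) to the preimage of $X$ in $\bar\cZ$. We obtain a Zariski open subset $B\subset\bar B$ over which this preimage $\cZ$ is a locally trivial fibration. After shrinking $B$, we may identify it with a Zariski open subset of $T$, and we may assume that each fiber of $\cZ$ maps properly and bimeromorphically onto the corresponding subvariety of $X$. The induction hypothesis applies to the components of $T\setminus B$. \qed

\section{Families with a Section}

\subsection{Solvable Monodromy}

Let $p':P'\to B$ be a proper holomorphic submersion from a K\"ahler manifold to a quasi-K\"ahler manifold. The K\"ahler class polarizes the real variation of Hodge structure on the first homology of the fibers. We use the following form of the semisimplicity theorem ([De1, 4.2], [Sch, Theorem 7.25], [De2, 1.11--1.13]):

\smallskip

\noindent{\it The complex local system underlying a polarizable variation of Hodge structure on $B$ is semisimple. Each of its irreducible summands underlies a polarizable complex variation of Hodge structure.}

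\smallskip

\noindent In particular, a summand of rank one preserves a nonzero Hermitian form and is therefore unitary.

\begin{lemma}\label{finite}
Let $Z'$ be a fiber of $p'$, and let $V$ be a quotient of the $\Q[\pi_1(B)]$-module $H_1(Z',\Q)$. If the image $M$ of $\pi_1(B)$ in ${\rm GL}(V)$ is almost solvable, then it is finite.
\end{lemma}

\begin{proof}
After passing to a finite covering of $B$, we may assume that the Zariski closure of $M$ is connected and solvable. By semisimplicity and the Lie--Kolchin theorem, $V\otimes\C$ is a direct sum of characters. They are summands of $H_1(Z',\C)$ and hence unitary.

The group $M$ preserves a lattice in $V$, namely the image of $H_1(Z',\Z)$. So the eigenvalues of any element of $M$ are algebraic integers of degree at most $\dim V$. All their conjugates are again eigenvalues, and thus have absolute value $1$. By Kronecker's theorem they are roots of unity, and their orders are bounded. Since $M$ is diagonalizable, it is finite.
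\end{proof}

\begin{prop}\label{two}
Let $p:\cZ\to B$ be a regular morphism with connected fiber $Z$. Let $V$ be a quotient of the $\Q[\pi_1(B)]$-module $H_1(Z,\Q)$ on which $\pi_1(B)$ acts through an almost solvable group. Then there is an invariant subspace $V'\subset V$ such that $\pi_1(B)$ acts on $V'$ and on $V/V'$ through finite groups. If $Z$ is compact, one can take $V'=0$.
\end{prop}

\begin{proof}
Let $Z'$ be the fiber of the proper family containing $\cZ$. The map $H_1(Z,\Q)\to H_1(Z',\Q)$ is surjective, and its kernel is spanned by small loops around the components of $Z'\setminus Z$. The monodromy permutes the classes of these loops. Let $V'$ be the image of this kernel in $V$. The action on $V'$ is finite. The module $V/V'$ is a quotient of $H_1(Z',\Q)$, so Lemma \ref{finite} applies to it.
\end{proof}

\subsection{The Proof of Lemma II}

Because of the section, the homotopy exact sequence gives
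$$\pi_1(\cZ)=\pi_1(Z)\rtimes s_*\pi_1(B).$$
Put $G=F_*\pi_1(\cZ)$, $N=F_*\pi_1(Z)$ and $H=(F\circ s)_*\pi_1(B)$. Then $N$ is finitely generated and normal in $G$, we have $G=NH$, and $H\in\cG$.

In case (4) both $N$ and $G/N$ are almost solvable, and hence so is $G$. From now on we consider cases (1)--(3).

\smallskip

{\it Step 1: reduction to torsion-free $N$.} The group $N$ has a torsion-free nilpotent subgroup of finite index, which can be taken abelian in cases (1) and (2). Let $N_0$ be the intersection of all subgroups of that index. It is a characteristic subgroup of finite index with the same properties. Its preimage $K$ in $\pi_1(Z)$ is normalized by $s_*\pi_1(B)$.

Replace $\cZ$ by the finite covering corresponding to $K\rtimes s_*\pi_1(B)$. This is again a locally trivial fibration over $B$ with a connected fiber and a section. The fiber remains compact if it was compact. The group $G$ is replaced by its subgroup $N_0H$ of finite index, and $H$ is unchanged. So we may assume that $N=N_0$.

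By Lemma \ref{basic} (i) and (ii), we may also shrink $B$ so that $p$ becomes regular, without changing $G$, $N$ or $H$.

\smallskip

{\it Step 2: the action of $H$.} Put $V=(N/[N,N])\otimes\Q$. The monodromy on $H_1(Z,\Q)$ is induced by conjugation by $s_*\pi_1(B)$. Hence the surjection $H_1(Z,\Q)\to V$ is equivariant, and $\pi_1(B)$ acts on $V$ through the almost solvable group $H$.

Let $V'$ be as in Proposition \ref{two}. Replacing $H$ by a subgroup of finite index replaces $NH$ by a subgroup of finite index. We may therefore assume that $H$ acts trivially on $V'$ and on $V/V'$. We may also assume that $H$ is abelian in case (1), nilpotent of class at most $2$ in case (2), and nilpotent in case (3).

\smallskip

{\it Step 3: the three cases.}

Case (1). Here $N$ is a lattice in $V$. If $Z$ is compact, then $V'=0$. Otherwise $\dim V\le1$, and $V'$ is $0$ or $V$. In either case $H$ acts trivially on $V$, so it centralizes $N$. Thus $G=NH$ is abelian.

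Case (2). Again $N$ is a lattice in $V$. The subgroup $N'=N\cap V'$ is central in $G$, and $N/N'$ is central in $G/N'$. Hence $N$ lies in the second center $Z_2(G)$. It follows that $G/Z(G)$ is generated by the image of $H$ and the central image of $N$. Therefore
$$[G,G]\subset[H,H]\cdot Z(G).$$
The group $[H,H]$ commutes with $H$, because $H$ has class at most $2$. It also commutes with $N$, because the automorphisms of $V$ that are trivial on $V'$ and on $V/V'$ form an abelian group. So $[G,G]$ is central, and $G$ has class at most $2$.

Case (3). Let $\gamma_jN$ be the lower central series of $N$, and let $N_j$ be the preimage in $N$ of the torsion subgroup of $N/\gamma_jN$. These are characteristic subgroups forming a central series of $N$. The series ends at the trivial group, since $N$ is nilpotent and torsion-free.

Each $N_j/N_{j+1}$ is a lattice in $(\gamma_jN/\gamma_{j+1}N)\otimes\Q$, which is an equivariant quotient of $V^{\otimes j}$. So $H$ acts trivially on the factors of a flag of rational subspaces of this space. Intersecting these flags with the lattices, we refine $\{N_j\}$ to a finite series on whose factors $G$ acts trivially. Hence $N$ lies in a finite term of the upper central series of $G$. Since $G/N$ is a quotient of the nilpotent group $H$, the group $G$ is nilpotent. \qed

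\section{The Proof of the Main Theorem}

\subsection{The Proof of Lemma III}

Among the families of Lemma I, keep only those with at least one fiber that maps properly and bimeromorphically onto an admissible subvariety. By Corollary \ref{image} the restriction of $F$ to that fiber is admissible. By local triviality, the groups of all fibers of the family are conjugate in $\pi_1(X)$, and the fibers are either all compact or all noncompact. Thus the restriction of $F$ to every fiber of a retained family is admissible.

Let $R_n$ be the set of points joined to $x_0$ by a chain of $n$ admissible subvarieties, with $R_0=\{x_0\}$. We show by induction that $R_n$ is covered by the images of countably many good morphisms. For $n=0$ we take the inclusion of the point $x_0$.

Let $u:P\to X$ be one of the good morphisms covering $R_n$, and let $(p:\cZ\to B,\ F)$ be a retained family. The set
$$\Sigma=\{(a,z)\in P\times\cZ\ |\ u(a)=F(z)\}$$
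is Zariski closed. By repeatedly taking smooth loci, we write it as a finite disjoint union of quasi-K\"ahler manifolds.

Let $S$ be one of them. The morphism
$$u_S:S\to X,\qquad (a,z)\mapsto u(a),$$
factors through $u$ and is therefore good. Pull back the family along the map $(a,z)\mapsto p(z)$:
$$\cZ_S=\{(a,z,z')\in S\times\cZ\ |\ p(z)=p(z')\},\qquad F_S(a,z,z')=F(z').$$
The projection $\cZ_S\to S$ is a submersion and a locally trivial fibration with connected fibers. Hence $\cZ_S$ is a smooth subvariety of $S\times\cZ$, and so it is quasi-K\"ahler. The restriction of $F_S$ to each fiber is admissible. There is a section $s(a,z)=(a,z,z)$, and $F_S\circ s=u_S$. By Lemma II the morphism $F_S$ is good.

There are countably many choices of $u$, of the family, and of $S$. It remains to check that the images of the morphisms $F_S$ cover $R_{n+1}$. Let $y\in R_{n+1}$. Some admissible subvariety $W$ contains both $y$ and a point $x\in R_n$. Write $x=u(a)$ for one of the morphisms $u$. By Lemma I, $W$ is the image of a fiber of a retained family. This fiber contains points $z$ and $z'$ with $F(z)=x$ and $F(z')=y$. Then $(a,z)$ belongs to some stratum $S$, and $y=F_S(a,z,z')$. This completes the induction.

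By Corollary \ref{image}, the closure $W$ of the image of a good morphism satisfies $\G(W)\in\cG$. Taking the union over all $n$ proves the lemma. \qed

\subsection{Conclusion}

The members of $\cW$ are admissible. By Lemma III, the points joined to $x_0$ lie in countably many subvarieties $W$ with $\G(W)\in\cG$. By assumption these subvarieties are not all proper. Hence $\pi_1(X)=\G(X)\in\cG$. \qed

\section{Examples and an Application}

\subsection{Sharpness}

The first example is a converse to statement (1).

\begin{ex}\label{converse}
Let $G$ be a finitely generated almost abelian group. Choose a normal subgroup $A\simeq\Z^r$ of finite index and put $\Phi=G/A$. Since $H^2(\Phi,A\otimes\C)=0$, the group $G$ acts on $A\otimes\C=\C^r$ by affine maps, with $A$ acting by its own translations. Thus $\Phi$ acts algebraically on the torus $T=\C^r/\Z^r\simeq(\C^*)^r$.

Embed $\Phi$ in ${\rm SL}_m(\C)$ and put
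$$X=(T\times{\rm SL}_m(\C))/\Phi,$$
where $\Phi$ acts on the second factor by translations. The action is free, so $X$ is smooth and affine. Its universal covering is $\C^r\times{\rm SL}_m(\C)$, with deck group $G$. The group $T\times{\rm SL}_m(\C)$ is generated by algebraic subgroups isomorphic to $\C^*$ or $\C$. Hence any two points of $X$ are joined by a chain of algebraic images of these two curves.
\end{ex}

\begin{cor}
A group is the fundamental group of a smooth quasi-projective variety connected by chains of algebraic images of $\pr^1$, $\C$, $\C^*$ and abelian varieties if and only if it is finitely generated and almost abelian.
\end{cor}

The second example shows that the class $2$ in statement (2) is attained. It is a variant of the example in [CDY], which is a $\C^*$-bundle over an elliptic curve.

\begin{ex}\label{poincare}
Let $E$ be an elliptic curve and let $L$ be the Poincar\'e bundle on $E\times E$. Let $X$ be the complement of the zero section in $L$. It is a smooth quasi-projective threefold. Its fundamental group is a central extension of $\Z^4$ by $\Z$, whose commutator pairing is the nonzero alternating form $c_1(L)$. This form remains nonzero on every subgroup of finite index in $\Z^4$. Thus $\pi_1(X)$ is nilpotent of class $2$ and is not almost abelian.

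For $b\in E$ let $X_b$ be the preimage of $E\times\{b\}$ in $X$. The restriction of $L$ to this curve has degree $0$. So $X_b$ is a commutative algebraic group, an extension of $E$ by $\C^*$, and $\pi_1(X_b)\simeq\Z^3$. Since $L$ is trivial on $\{0\}\times E$, that curve lifts to an elliptic curve $C\subset X$, which meets every $X_b$. Therefore any two points of $X$ are joined by a chain
$$X_b,\quad C,\quad X_{b'}$$
of smooth subvarieties with abelian fundamental groups.

The same threefold shows that two features of statement (1) are needed.

(a) Any two points of $X_b$, or of $C$, lie on a translate of a holomorphic one-parameter subgroup. So any two points of $X$ are joined by three entire curves. Hence the links in (1) cannot be allowed to be transcendental.

(b) If $b$ is a torsion point, then $X_b$ is isogenous to $\C^*\times E$, and it is connected by algebraic images of $\C^*$ and $E$. So the points joined to $C$ by chains of such curves are dense in $X$. Hence the assumption on countable unions cannot be replaced by density.
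\end{ex}

\subsection{Varieties with Many Automorphisms}

The Main Theorem extends the familiar description of the fundamental groups of homogeneous spaces to varieties on which an infinite-dimensional group has a dense orbit.

\begin{cor}
Let $X$ be a smooth quasi-projective variety. Let $G\subset{\rm Aut}(X)$ be generated by a family of connected algebraic groups acting algebraically on $X$, and suppose that $G$ has an open orbit. Then $\pi_1(X)$ is almost nilpotent of class at most $2$. If the generating groups are linear, then $\pi_1(X)$ is almost abelian.
\end{cor}

\begin{proof}
Any two points of the open orbit are joined by a chain of orbits of the generating groups. The fundamental group of a connected algebraic group is abelian. By Corollary \ref{image}, statement (2) of the Main Theorem applies to the closures of these orbits.

A connected linear algebraic group is generated by subgroups isomorphic to $\C$ or $\C^*$. In the linear case, statement (1) applies to the closures of the orbits of these subgroups.
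\end{proof}

\end{document}
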